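# Eta-nucleon and eta-prime-nucleon coupling constants on the mass shell and their two-gluon terms

Claude

*Autonomous unpublished manuscript*

## Abstract

A light-cone QCD sum rule for the couplings of $\eta$ and $\eta'$ to the nucleon is constructed directly at the physical point, with the $N(1535)$ poles eliminated. Charge conjugation is shown to forbid the $G\tilde G$ term used in an earlier sum rule. The correct anomaly term of order $\alpha_s$ is derived in closed form to all twists. The contribution of the twist-two gluon distribution amplitude is also derived. With $c_g$ the first Gegenbauer coefficient of that amplitude, we estimate $g_{\eta NN}=3.4+0.4c_g\pm1.7$ and $g_{\eta'NN}=2.7+2.0c_g\pm1.3$. The largest errors cancel in a linear relation between the two couplings.

## I. Introduction

The $\eta$ and $\eta'$ mesons couple to two gluons in two ways. One is through the topological density $G\tilde G$, which enters the axial anomaly. The other is through a twist-two gluon distribution amplitude (DA) [1,2]. Their effect on $g_{\eta NN}$ and $g_{\eta'NN}$ matters for the singlet Goldberger–Treiman relation [3,4] and for meson production.

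Neither coupling is well known. Goldberger–Treiman relations [4] and lattice form factors [5] give $g_{\eta NN}$ near 3.5, whereas a photoproduction fit gives about 0.9 for both mesons [6]. Bonanno recently obtained $g_{\eta'NN}=2.41(52)$ from the measured singlet axial charge, using a formula valid in the chiral and large-$N_c$ limits [7].

Sum rules for these couplings go back to work on the pion [8,9]. Zhu [10] derived a light-cone sum rule for an octet $\eta$, without two-gluon terms. Singh and Patel [11] included mixing and a $G\tilde G$ term. By extrapolating from unphysical points they found $g_{\eta NN}\approx0.96$ and $g_{\eta'NN}\approx0.76$, with a substantial gluonic and OZI-violating part. Separately, the nonlocal form of the anomaly equation has been derived [12,13] and partly included in twist-four DAs [2].

In the present work we go beyond Refs. [10,11] in four respects.

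1. The sum rule holds on the mass shell for both mesons and has no $N(1535)$ poles.
2. We prove that the $G\tilde G$ term of Ref. [11] vanishes, and identify the term that cancels it.
3. We derive the correct anomaly term to all twists. We also sum the meson-mass corrections to the two-particle twist-three term.
4. We derive the contribution of an arbitrary twist-two gluon DA.

To our knowledge, neither of these two-gluon terms has been obtained before for a meson–baryon coupling.

## II. Formalism and Construction of Sum Rule

Let $|p\rangle$ be a neutral pseudoscalar meson of mass $m$, and let $J=\epsilon^{abc}(u^{aT}C\gamma_\mu u^b)\gamma_5\gamma^\mu d^c$ be Ioffe's current. We write $k=q-p$, $Q=(q+k)/2$, $\hat p=p_\mu\gamma^\mu$, and $\bar u=1-u$ for momentum fractions. The correlator is

$$
\Pi=i\int d^4x\,e^{iQx}K(x),\qquad K(x)=\langle0|T\,J(x/2)\bar J(-x/2)|p\rangle . \tag{1}
$$

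It has four invariant functions of $q^2$ and $k^2$:

$$
\Pi=i\left\{\Pi_P+\Pi_A\,\hat p+\Pi_Q\,\hat Q+\Pi_T\,\tfrac12[\hat Q,\hat p]\right\}\gamma_5 . \tag{2}
$$

We neglect the $u$ and $d$ masses and define, for $q=u,d$,

$$
\langle0|\bar q\gamma_\mu\gamma_5q|p\rangle=iF_qp_\mu,\qquad
\langle0|\bar q\,i\gamma_5q|p\rangle=\mu_PF_q,\qquad
\langle0|\tfrac{\alpha_s}{4\pi}G\tilde G|p\rangle=a .
$$

With the sign conventions of Ref. [2], the anomaly equation gives $a=m^2F_q$.

### Hadronic side

The interaction $g\bar Ni\gamma_5N\eta$ produces a double pole with residue $i\lambda^2g(\hat q+M_n)\gamma_5(\hat k+M_n)$, where $\lambda$ couples $J$ to the proton. A negative-parity state has the same form with the sign of its mass reversed. For signed masses $m_1,m_2$ on shell,

$$
(\hat q+m_1)\gamma_5(\hat k+m_2)=\Big\{\frac{m^2-(m_1-m_2)^2}{2}+\frac{m_1+m_2}{2}\hat p+(m_2-m_1)\hat Q+\tfrac12[\hat Q,\hat p]\Big\}\gamma_5 . \tag{3}
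$$

Let $M_*$ be the $N(1535)$ mass and $\Sigma=M_n+M_*$. A tilde on $\Pi$ denotes the double Borel transform with $M_1^2=M_2^2=2M^2$, with the continuum subtracted. Our sum rule is

$$
\lambda^2g\,e^{-M_n^2/M^2}=\frac{\tilde\Pi_A+M_*\tilde\Pi_T}{\Sigma}+\frac{\tilde\Pi_P-\tfrac12m^2\tilde\Pi_T}{\Sigma^2}. \tag{4}
$$

By Eq. (3), a double pole enters the right side with weight

$$
\frac{m_1+m_2+2M_*}{2\Sigma}-\frac{(m_1-m_2)^2}{2\Sigma^2}.
$$

This equals 1 for $NN$ and 0 for $NN^*$, $N^*N$ and $N^*N^*$. The strong $N(1535)N\eta$ vertex therefore drops out, and no extrapolation is needed. The idea of combining Dirac structures in this way comes from Refs. [14,15].

### Absence of an undifferentiated $G\tilde G$ term

In any $C$-even state, $K(x)=CK(-x)^TC^{-1}$. The map $\Gamma\to C\Gamma^TC^{-1}$ preserves $\gamma_5$ and $\gamma_\mu\gamma_5$ and changes the sign of $\sigma_{\mu\nu}\gamma_5$. Hence $\Pi_P,\Pi_A,\Pi_T$ are symmetric under $q^2\leftrightarrow k^2$, while

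$$
\Pi_Q(q^2,k^2)=-\Pi_Q(k^2,q^2). \tag{5}
$$

This holds for the Wilson coefficient of each $C$-even operator. The coefficient of $G\tilde G$ without derivatives is evaluated at $p=0$, where $q^2=k^2$. Its $\hat q\gamma_5$ part vanishes by Eq. (5), and its $\gamma_5$ part requires a quark mass. **For massless quarks this coefficient is therefore zero to all orders in $\alpha_s$.**

The gluonic term of Ref. [11] is $a\,\hat q\gamma_5$ times logarithms of $-q^2$, so it must cancel. The cancellation can be seen directly. The logarithmic two-gluon term of the light-cone propagator [16], as written in Eq. (14) of Ref. [13], is proportional to

$$
x_\mu\int_0^1\!d\alpha\int_0^\alpha\!d\beta\Big[(1-2\alpha+2\beta)G^{\mu\lambda}\tilde G_{\lambda\rho}\gamma^\rho+\tilde G^{\mu\lambda}G_{\lambda\rho}\gamma^\rho+\beta\,G\tilde G\,\gamma^\mu\Big]\gamma_5 .
$$

In the local limit $G^{\mu\lambda}\tilde G_{\lambda\rho}=-\frac14\delta^\mu_\rho G\tilde G$. The first two terms, which are the structures kept in Ref. [11], give $-\frac16G\tilde G\,\hat x\gamma_5$. The third gives $+\frac16G\tilde G\,\hat x\gamma_5$.

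### Contractions

Put $z=-x^2$, $\Delta_0=1/(4\pi^2z)$ and $s_\mu=ix_\mu/(2\pi^2z^2)$, so that the free quark propagator is $\hat s$. Split each quark line into a chirality-conserving part $S=\hat LP_++\hat RP_-$, with $P_\pm=(1\pm\gamma_5)/2$, and a chirality-flipping part $X$.

A bar on a Dirac matrix reverses the order of its factors. For odd $\Gamma$ one has $\gamma^\mu\mathrm{Tr}(\gamma_\mu\Gamma)=2(\Gamma+\bar\Gamma)$ and $\gamma_\nu\Gamma\gamma^\nu=-2\bar\Gamma$. These identities reduce the Wick contraction to

$$
K=192\big[(R_u\!\cdot\!R_d)\hat L_uP_++(L_u\!\cdot\!L_d)\hat R_uP_-\big]+96\,S_u\bar X_dS_u-8\langle\bar qq\rangle\{X_u,\bar S_d\}. \tag{6}
$$

In the last term one $u$ line has been replaced by its vacuum value $X=-\langle\bar qq\rangle/12$. Straight Wilson lines cancel among the three quarks. Two color generators give $C_F$ on the same line and $-C_F/2$ on different lines.

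To first order in the gluon field [16],

$$
S^{(1)}=-\frac{\Delta_0}{2}\int_0^1dt\,\big[t\,\mathbb G\,\hat x+\bar t\,\hat x\,\mathbb G\big],\qquad
\mathbb G=\tfrac12g_sG_{\mu\nu}\big((t-\tfrac12)x\big)\gamma^\mu\gamma^\nu . \tag{7}
$$

Both $L^{(1)}$ and $R^{(1)}$ are orthogonal to $x$. Suppose the two gluons of the meson attach to different lines. In the first term of Eq. (6), only $\hat x\gamma_5$ then survives. In the second, the bivector $L^{(1)}\wedge R^{(1)}$ has no $x\wedge p$ component, so nothing of negative parity survives.

We show below that $\hat x\gamma_5$ terms do not enter Eq. (4). The sum rule therefore needs only the axial part of a single line that carries both gluons.

### The anomaly term to all twists

We define the anomaly term as the chirality-conserving part of the quark lines that remains when operators with three or more fields are dropped. As in Ref. [13], those operators are understood with the singularity (7) subtracted.

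This part is fixed uniquely by $a$. Up to three-field operators, a two-gluon operator obeys the free Maxwell equations in each argument. Its matrix element is thus that of on-shell pairs with $k_1+k_2=p$. There is exactly one such state with $J^P=0^-$. It is isotropic in the rest frame and has helicities $(++)-(--)$.

The quark bilinear obeys the Dirac equation with two-gluon operators as a source. Two solutions would differ by a free, massless, chirality-conserving $q\bar q$ pair. Such a pair has angular momentum $\pm1$ along its axis and so has no $J=0$ state.

It is therefore enough to compute the parity-odd part of the propagator in the field of two gluons of equal helicity. For a color-singlet pair the calculation is Abelian. Take the potential $\epsilon_1e^{-ik_1y}+\epsilon_2e^{-ik_2y}$ with

$$
\epsilon_i\cdot k_j=0,\qquad \epsilon_1^\mu\epsilon_2^\nu+\epsilon_2^\mu\epsilon_1^\nu=-g_\perp^{\mu\nu},
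$$

where $\perp$ means orthogonal to $k_1$ and $k_2$.

Consider first the scalar propagator $\Delta$. Let $D_0=\ell^2$, $D_1=(\ell+k_1)^2$, $D_2=(\ell-k_2)^2$ and $D_0'=(\ell+k_1-k_2)^2$. Then

$$
D_0+D_0'=D_1+D_2-m^2,\qquad \ell_\perp^2=D_0+\frac{(D_1-D_0)(D_2-D_0)}{m^2},
$$

and the second identity also holds with $D_0\to D_0'$. The three second-order graphs therefore sum to

$$
\frac{2i}{D_1D_2}\Big[1-\frac{\ell_\perp^2}{D_0}-\frac{\ell_\perp^2}{D_0'}\Big]
=-\frac{2i}{m^2}\Big[\frac1{D_0}+\frac1{D_0'}-\frac1{D_1}-\frac1{D_2}\Big]. \tag{8}
$$

The Fourier transform is $-\frac12(x^2-x_\perp^2)I_1I_2\Delta_0$, where $I_i=j_0(k_ix/2)$ is a spherical Bessel function. The Wilson line $W$ reproduces the first-order term of $\Delta$, and its second-order term is $\frac12x_\perp^2I_1I_2$. Thus, to first order in each wave,

$$
\Delta=W\Big[\Delta_0+\frac{I_1I_2}{8\pi^2}\Big]. \tag{9}
$$

The field is self-dual, say $\mathbb GP_+=0$. The quark propagator then has $L_\mu=iD_\mu\Delta$ and $R_\mu=-i\Delta\overleftarrow D_\mu$ [17].

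Derivatives of $W$ give Eq. (7) with no remainder, so three-field operators do vanish in this state. Derivatives of the last term of Eq. (9) give

$$
\tfrac12(L-R)_\mu=\frac{p_\mu I_1I_2}{16\pi^2}.
$$

At $x=0$ this reproduces the coefficient of the axial anomaly. Averaging over the direction of the pair and normalizing to $a$ gives

$$
\langle0|\bar q(-x/2)\gamma_\mu\gamma_5q(x/2)|p\rangle_{\rm an}=\frac{ia}{m^2}\,p_\mu\Phi(x),\qquad \Phi=\langle I_1I_2\rangle . \tag{10}
$$

Its contraction with $p^\mu$ agrees with the nonlocal anomaly equation of Refs. [12,13].

For gluons on different lines, the same field gives $R^{(1)}\!\cdot\!R^{(1)}-L^{(1)}\!\cdot\!L^{(1)}=\frac i4m^2x^2\Delta_0^2\Psi$ after averaging, with $\Psi=2\langle j_0(k_1x/2)j_1(k_2x/2)\rangle$. Equation (6) now yields

$$
\boxed{K_{\rm an}=\frac{4ia}{\pi^4m^2z^3}\Big[\Phi\Big(\hat p+\frac{2\,px}{z}\hat x\Big)-\frac{m^2}{8}\Psi\,\hat x\Big]\gamma_5+\frac{a\langle\bar qq\rangle}{3\pi^2m^2z^2}\,\Phi\,[\hat x,\hat p]\gamma_5 .} \tag{11}
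$$

The first term is exact at order $\alpha_s$. The second uses vacuum saturation for the $d$ line, as do Refs. [9–11].

We need $\Phi$ in the form $\int_0^1du\,e^{-i(u-1/2)px}\Phi(u,z)$. With $\kappa=(k_1-k_2)/2$,

$$
\langle e^{-iw\kappa x}\rangle=j_0\Big(\tfrac w2\sqrt{(px)^2+m^2z}\Big)=\int_0^1dv\,e^{-iw(v-1/2)px}J_0\big(wm\sqrt{v\bar vz}\big). \tag{12}
$$

Writing each $I_i$ as an integral along the line gives

$$
\Phi(u,z)=\int_0^1dt_1\,dt_2\,dv\;\delta(u-t_1v-t_2\bar v)\,J_0\big((t_1-t_2)m\sqrt{v\bar vz}\big).
$$

At $z=0$ this vanishes at $u=0,1$ and has second derivative $-2/(u\bar u)$. The anomaly alone thus generates the quark DA

$$
\varphi_{\rm an}(u)=-2(u\ln u+\bar u\ln\bar u). \tag{13}
$$

At $u=\frac12$ the integral becomes $4\int_{1/2}^1dv\int_0^{1/(2v)}dw\,J_0(wm\sqrt{v\bar vz})$. Expanding $J_0$ and substituting $r=\bar v/v$,

$$
\begin{aligned}
\Phi(\tfrac12,z)&=\sum_{n\ge0}\frac{2(-m^2z/16)^n}{(2n+1)(n!)^2}\int_0^1\frac{r^n\,dr}{1+r}\\
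&=2\ln2-\frac{1-\ln2}{24}m^2z+\frac{2\ln2-1}{5120}m^4z^2-\dots
\end{aligned} \tag{14}
$$

Subtracting this solution from the meson matrix elements leaves $a=0$, so the usual non-anomalous expansion applies to the remainder. It changes $\varphi_{\rm an}$ to the actual quark DA $\varphi$ and supplies the twist-four parameter $\delta^2$.

### The twist-two gluon term

We use the antisymmetric gluon DA of Ref. [2],

$$
\varphi_g(v)=150\,c_g\,v^2\bar v^2(2v-1)+\dots,
$$

and put $F_0=(F_u+F_d+F_s)/3$. Its one-loop mixing into the quark DA is [1,2]

$$
F_u\frac{\partial\varphi(u)}{\partial\ln\mu^2}\bigg|_g=-\frac{2\alpha_s}{3\pi}F_0\int_0^1dv\,V\varphi_g(v),\qquad
V=\frac{u}{v^2}\theta(v-u)-\frac{\bar u}{\bar v^2}\theta(u-v). \tag{15}
$$

To find the finite term, take gluon momenta $vp$ and $\bar vp$ with $p^2=0$, in $4-2\varepsilon$ dimensions. Choose the two polarizations orthogonal to $p$ and $x$, and antisymmetrize them.

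After Feynman parametrization the quark momenta are $\ell+up$, $\ell+(u-v)p$ and $\ell-\bar up$. The denominator is $(\ell^2)^3$. The weight of $u$ is $\omega=2u/v$ for $u<v$ and $\omega=2\bar u/\bar v$ for $u>v$. Apart from terms that give $\hat x$, the numerator is $-\hat\epsilon_1\hat\epsilon_2$ times

$$
\big[(2u-1)\ell_\parallel^2+(u-v)(\ell_\perp^2-\ell_\parallel^2)-2u\bar u\,\ell p\big]\hat p+2(u-v)(\ell p)\hat\ell ,
$$

where $\ell_\perp$ lies in the polarization plane and $\ell_\parallel=\ell-\ell_\perp$.

Let $H(z)$ be the Fourier transform of $(\ell^2)^{-3}$, so that $H'\propto\Gamma(-\varepsilon)(\pi z)^\varepsilon$. Since $zH''=\varepsilon H'$, the replacements

$$
\ell_\parallel^2,\ \ell_\perp^2\to4H',\qquad 2(\ell p)\hat\ell\to4H'\hat p,\qquad \ell p\to-2i(px)H'
$$

have no $O(\varepsilon)$ remainder. Integration by parts in $u$ then gives

$$
4H'\big[(3u-1-v)\omega+\partial_u(u\bar u\omega)\big]=8H'v\bar v\,V .
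$$

The whole term is proportional to the mixing kernel, and its pole is normalized by Eq. (15). In the $\overline{\rm MS}$ scheme its effect at the midpoint is

$$
F_u\varphi(\tfrac12)\to F_u\varphi(\tfrac12)+\mathcal G\ln\frac{z\mu^2e^{2\gamma_E}}4,\qquad
\mathcal G=\frac{2\alpha_s}{3\pi}F_0\int_{1/2}^1\frac{dv}{v^2}\varphi_g(v)=\frac{25\alpha_s}{24\pi}F_0c_g+\dots \tag{16}
$$

The form factor for $\gamma^*\gamma\to\eta'$ at photon virtuality $Q_\gamma^2$ provides a check. There the logarithm becomes $1-\ln(uQ_\gamma^2/\mu^2)$. Up to terms symmetric in $v\leftrightarrow\bar v$,

$$
\int_0^1\frac{du}{u}V\Big[1-\ln\frac{uQ_\gamma^2}{\mu^2}\Big]=-\frac{\ln v}{\bar v^2}\Big[\frac1v-3+\frac12\ln v+\ln\frac{Q_\gamma^2}{\mu^2}\Big].
$$

This is the known gluon coefficient, Eq. (46) of Ref. [2], including its finite part.

### Quark terms

Up to three-field operators, $X$ describes a free pair with $J^P=0^-$, so $X\propto\langle\hat k_1\hat k_2e^{-i\kappa x}\rangle\gamma_5$. Equation (12) and its derivative give

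$$
X=\frac{i\mu_PF_q}{12}\int_0^1du\,e^{-i(u-1/2)px}\Big[\varphi_p+\frac i{12}\varphi_\sigma[\hat x,\hat p]\Big]\gamma_5,\qquad
\varphi_p=J_0(y),\quad \varphi_\sigma=12u\bar u\frac{J_1(y)}y, \tag{17}
$$

with $y=m\sqrt{u\bar uz}$. This is exact in $m$.

The lowest three-particle twist-three amplitude adds $30\eta_3C_2^{1/2}(2u-1)$ to $\varphi_p$ and $30\eta_3u\bar uC_2^{3/2}(2u-1)$ to $\varphi_\sigma$, where $\eta_3=f_{3\pi}/(f_\pi\mu_P)$ [18]. We keep these terms at leading twist.

The gluon of this amplitude can also attach to another line. Its matrix element has the form $X\otimes\mathbb G\propto\gamma_\perp^i\hat p\gamma_5\otimes\hat p\gamma_{\perp i}$. Hence $\mathbb GX=X\mathbb G=0$, and the remaining products in Eq. (7) are those that occur in the Dirac equation for $X$. Differentiating Eq. (17) and including the color ratio $-\frac12$ gives, under the $u$ integral,

$$
S^{(1)}X=\frac{i\Delta_0\mu_PF_q}{24}\,h(u)\,\hat p\gamma_5,\qquad h=u\varphi_p+\tfrac16(u\varphi_\sigma'-2\varphi_\sigma).
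$$

The same expression gives $XS^{(1)}$ with $h(\bar u)$, and $\{X,\bar S^{(1)}\}$ with $h(u)+h(\bar u)$. At the midpoint $h=-15\eta_3/4$ and $h'=30\eta_3$. Substitution in Eq. (6) yields the following combinations in $\Pi_T$, $\Pi_P$ and $\Pi_A$, respectively:

$$
\varphi_\sigma+3h=\tfrac32(1-15\eta_3),\qquad
\varphi_p-\tfrac12h'=1-30\eta_3,\qquad
\varphi_\sigma+\tfrac32h=\tfrac32\big(1-\tfrac{45}4\eta_3\big). \tag{18}
$$

The remaining corrections are known. At lowest conformal spin, the twist-four terms add to $F_u\varphi(u)$

$$
-z\delta^2u^2\bar u^2\big[\tfrac{25}6F_u+\tfrac54(F_u+F_d)\big]\ \ \text{in }\Pi_A,\qquad
-z\delta^2u^2\bar u^2\big[\tfrac{25}6+\tfrac54\big]F_u\ \ \text{in }\Pi_T .
$$

The coefficient $25/6$ is the two-particle term [18], and the three-particle term in $\Pi_A$ is that of Ref. [10]. By the color ratio, the three-particle term in $\Pi_T$ is half of the one in $\gamma^*\gamma\to\pi^0$, where the total is $25/6+5/2$ [19]. Its $u$ integral agrees with Ref. [9], whose sign of $\delta^2$ was corrected in Ref. [20].

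Vacuum gluons give the following factors [9,11], with $b=\langle g_s^2G^2\rangle$ and $m_0^2=\langle\bar qg_s\sigma Gq\rangle/\langle\bar qq\rangle$.

- In the twist-two term of $\Pi_A$, $F_u\to F_u+(4F_u+F_d)bz^2/2304$.
- The $\mu_P$ terms of $\Pi_T$ and $\Pi_P$ acquire $1+bz^2/2304$ and $1-bz^2/768$.
- The condensate term of $\Pi_T$ acquires $1-m_0^2z/32$.

### Borel transform

A term with momentum fraction $u$ depends on $(q-up)^2=\bar uq^2+uk^2-u\bar um^2$. The double Borel transform sets $u=\frac12$. We subtract the continuum for $(s_1+s_2)/2>s_0$, where $s_{1,2}$ are the dispersion variables. For $n\ge1$,

$$
\frac{f(u)}{z^n}\to\frac{4^{2-n}\pi^2}{(n-1)!}f(\tfrac12)\,\mathcal E_n,\qquad
\frac{x_\mu f(u)}{z^n}\to-2iQ_\mu\frac{4^{2-n}\pi^2}{(n-1)!}f(\tfrac12)\,\mathcal E_{n-1}, \tag{19}
$$

where

$$
\mathcal E_0=e^{-m^2/4M^2},\qquad \mathcal E_n=\mathcal E_0\int_0^{s_0-m^2/4}ds\,\frac{s^{n-1}}{(n-1)!}\,e^{-s/M^2}.
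$$

Factors of $px$ are first removed by integration by parts. Thus $\hat x\gamma_5$ terms feed only $\tilde\Pi_Q$, as stated above. Terms regular at $z=0$ give nothing, so the series (14) and (17) terminate after the transform.

The logarithm in Eq. (16) follows by differentiating Eq. (19) with respect to $n$. Let $\mathcal L_3$ be $\mathcal E_3$ with the factor $3-\ln(s/\mu^2)$ in the integrand, and $\mathcal L_1$ be $\mathcal E_1$ with the factor $1-\ln(s/\mu^2)$. With $\varphi_0=\varphi(\frac12)$, we obtain

$$
\begin{aligned}
\tilde\Pi_A={}&\frac1{2\pi^2}\Big\{F_u\varphi_0\mathcal E_3-\frac5{24}(13F_u+3F_d)\delta^2\mathcal E_2+\frac b{72}(4F_u+F_d)\varphi_0\mathcal E_1\\
&\quad-a\Big[\frac{1-\ln2}3\mathcal E_2-\frac{2\ln2-1}{160}m^2\mathcal E_1\Big]+\mathcal G\mathcal L_3\Big\}
-\frac23\langle\bar qq\rangle\mu_PF_u\Big(1-\frac{45}4\eta_3\Big)\mathcal E_1,\\[4pt]
\tilde\Pi_T={}&-\frac43\langle\bar qq\rangle\Big\{F_u\Big[\varphi_0\Big(\mathcal E_1-\frac{m_0^2}8\mathcal E_0\Big)-\frac{65}{48}\delta^2\mathcal E_0\Big]-\frac{1-\ln2}6\,a\,\mathcal E_0+\mathcal G\mathcal L_1\Big\}\\
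&\quad-\frac{\mu_PF_d}{8\pi^2}\Big[(1-15\eta_3)\mathcal E_2-\frac{m^2}4\mathcal E_1+\Big(\frac{m^4}{96}+\frac b{72}\Big)\mathcal E_0\Big],\\[4pt]
\tilde\Pi_P={}&-\frac{\mu_PF_d}{4\pi^2}\Big[(1-30\eta_3)\mathcal E_3-\frac{m^2}2\mathcal E_2+\Big(\frac{m^4}{32}-\frac b{24}\Big)\mathcal E_1\Big].
\end{aligned} \tag{20}
$$

Equations (4) and (20) are the final sum rule. Since $a=m^2F_u$, the anomaly terms contain no independent strange-quark parameter. The $f_s$ term read as OZI violation in Ref. [11] comes from rewriting $a$ through the mixing relations.

## III. Analysis of Sum Rules and Results

We take the inputs of Ref. [11], in GeV units: $\langle\bar qq\rangle=-0.0165$, $b=4\pi^2\times0.005$, $m_0^2=0.8$, $\delta^2=0.2$, $f_{3\pi}=0.0045$, $s_0=2.5$, $f_q=1.07f_\pi$, $f_s=1.34f_\pi$ and mixing angle $\phi=40^\circ$. We also set $f_\pi=0.131$, $\mu_P=-2\langle\bar qq\rangle/f_\pi^2$, $M_n=0.939$, $M_*=1.535$, and $\alpha_s=0.5$ at $\mu=1$. We choose $\varphi_0=1.3$, between the pion estimate $1.2\pm0.3$ [8] and $\varphi_{\rm an}(\frac12)=1.39$.

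For $(\eta,\eta')$,

$$
F_u=F_d=\frac{f_q}{\sqrt2}(\cos\phi,\ \sin\phi),\qquad F_s=f_s(-\sin\phi,\ \cos\phi).
$$

For $\pi^0$, $F_u=-F_d=f_\pi/\sqrt2$ and $m=a=\mathcal G=0$.

Write $2\pi^2\tilde\Pi_A=F_uA_u+F_dA_d$, and similarly for $T$ and $P$. Write the right side of Eq. (4) as $(F_uU+F_dD)/2\pi^2$. Table I follows by direct substitution.

**Table I.** Terms of the sum rule at $M^2=1$ and $c_g=0$, in GeV units.

| | $A_u$ | $A_d$ | $T_u$ | $T_d$ | $P_d$ | $U$ | $D$ |
|---|---|---|---|---|---|---|---|
| $\pi^0$ | 0.526 | −0.086 | 0.344 | −0.252 | −0.196 | 0.426 | −0.223 |
| $\eta$ | 0.451 | −0.078 | 0.310 | −0.199 | −0.083 | 0.367 | −0.163 |
| $\eta'$ | 0.324 | −0.063 | 0.248 | −0.111 | 0.079 | 0.266 | −0.073 |

The pion tests the accuracy of the method. Its continuum contribution is 37%. With $\lambda^2$ from the mass sum rule used in Ref. [11], we get $g_{\pi NN}=9.7$, about a quarter below the empirical 13.2.

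The octet ratio $(U+D)/(U-D)$ at $m=0$ is 0.31, while hyperon decays give $g_A^{(8)}/g_A\approx0.46$. Agreement would require $|D/U|$ to be 30% smaller. We adopt 30% as the truncation error of that ratio.

Dividing by the pion sum rule removes $\lambda^2$:

$$
g_{\eta^{(\prime)}NN}=g_{\pi NN}\,\frac{\sqrt2F_u}{f_\pi}\,\frac{(U+D)_{\eta^{(\prime)}}}{(U-D)_\pi}.
$$

With $g_{\pi NN}=13.2$ and the same $c_g$ for both mesons,

$$
g_{\eta NN}=3.58-0.19+0.39\,c_g,\qquad g_{\eta'NN}=3.09-0.39+2.04\,c_g . \tag{21}
$$

The second number in each sum comes from the explicit $a$ terms of Eq. (20). At fixed quark DA, the anomaly thus lowers the couplings by about 5% and 13%.

These shifts happen to lie close to the extrapolated gluon terms of Ref. [11]. The agreement is accidental. The term used there is excluded by Eq. (5), and for $\eta'$ it runs from $+1.85$ to $-0.50$ over the unphysical points considered.

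The twist-two gluon term can be larger than the anomaly term. The form-factor fit of Ref. [1] corresponds to $c_g\approx0.6$, for which this term adds about 1.2 to $g_{\eta'NN}$.

At $c_g=0$ the pair $(g_{\eta NN},g_{\eta'NN})$ is $(3.39,2.70)$. It becomes $(3.24,2.70)$ at $M^2=2$, and $(3.43,2.72)$ at $s_0=2.25$. The larger errors arise mainly because $U$ and $D$ partly cancel. We estimate them as follows.

- Varying $\varphi_0$ by $\pm0.2$ gives $(0.8,0.5)$.
- Varying $\delta^2$ by $\pm0.04$ gives $(0.6,0.4)$.
- Varying $f_{3\pi}$ by $\pm0.0015$ gives $(0.6,0.4)$.
- The truncation error of $D/U$ gives $(1.2,0.6)$.
- Giving the $\eta_3$ terms the mass dependence of Eq. (17) gives $(0.2,0.4)$.
- OZI-violating shifts of $\pm0.04$ in $\delta^2$ and $\pm0.1$ in $\varphi_0$, for $\eta'$ alone, give $(0,0.7)$.

Adding these in quadrature,

$$
g_{\eta NN}=3.4+0.4\,c_g\pm1.7,\qquad g_{\eta'NN}=2.7+2.0\,c_g\pm1.3 . \tag{22}
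$$

The two errors are strongly correlated. Multiply $U$ and $D$ by two arbitrary factors common to the three mesons, and eliminate those factors using Table I. Adding the gluon term from Eq. (21), we find

$$
g_{\eta'NN}=0.50\,g_{\eta NN}+0.076\,g_{\pi NN}+1.85\,c_g\pm0.8 . \tag{23}
$$

The truncation error of $D/U$ drops out of this relation. The first three errors together contribute only about 0.15. What remains is mostly the allowance for OZI violation.

Equation (23) can be combined with the anomaly-free octet Goldberger–Treiman relation [4],

$$
M_ng_A^{(8)}=\sum_{\eta,\eta'}(F_u-F_s)\,g .
$$

We use the lattice value $g_A^{(8)}=0.51(5)$ [21] and allow 15% for corrections to pole dominance. At $c_g=0$ this gives $g_{\eta NN}=3.6\pm0.7$ and $g_{\eta'NN}=2.8\pm1.0$, without using the singlet Goldberger–Treiman relation.

**Table II.** Comparison with other determinations. Our entries are for $c_g=0$.

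| Ref. | $g_{\eta NN}$ | $g_{\eta'NN}$ | Method |
|---|---|---|---|
| Eq. (22) | $3.4\pm1.7$ | $2.7\pm1.3$ | On-shell sum rule |
| Eq. (23) | $3.6\pm0.7$ | $2.8\pm1.0$ | With the octet axial charge |
| [11] | 0.64–1.26 | 0.44–1.27 | Extrapolated sum rule |
| [10] | 1.4–2.4 | – | Light-cone sum rule, octet $\eta$ |
| [4] | $3.4\pm0.5$ | $1.4\pm1.1$ | Goldberger–Treiman relations |
| [5] | $3.7\pm1.0$ | – | Lattice, $z$ expansion |
| [7] | – | $2.41\pm0.52$ | Shore–Veneziano formula |
| [6] | 0.89 | 0.87 | Photoproduction fit |

## IV. Summary and Conclusion

We have derived a sum rule for $g_{\eta NN}$ and $g_{\eta'NN}$ that holds at the physical point and contains no $N(1535)$ poles. The undifferentiated operator $G\tilde G$ does not contribute for massless quarks. The anomaly enters through the closed expression (11), and the gluon DA through Eq. (16).

These analytic results are the main advance. The numerical values are estimates that rest on quark–hadron duality and vacuum saturation. They omit radiative corrections to the quark terms, higher three-particle amplitudes and direct instantons. Their errors are not smaller than the best quoted by other methods.

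The central values are about three and a half times those of Ref. [11], and they agree with the lattice and large-$N_c$ determinations. At fixed quark DA the anomaly correction is modest and needs no new parameter. The gluon DA could contribute considerably more to $g_{\eta'NN}$, and Eq. (23) relates this contribution to a quantity measured in $\gamma^*\gamma\to\eta'$.
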